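\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\diver}{div}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\pO}{\partial\Omega}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title[MHD under a strong field in a general container]{Global regularity for the three-dimensional MHD system under a strong magnetic field in a general container}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strong magnetic fields are used to damp the motion of conducting fluids in closed vessels. This paper studies that effect for the three-dimensional viscous and resistive MHD system in a smooth bounded domain, with Dirichlet conditions for the velocity and the induced field. For arbitrary $H^1$ data and an arbitrary steady force, we prove that the strong solution is global once the applied uniform field exceeds a fixed power of their size. The solution converges to the unique steady state at a rate proportional to the field strength. No symmetry or convexity is assumed, and the viscosity and resistivity may differ. The result holds for every field direction in a real-analytic domain, and for all directions outside a closed null set in any smooth domain. The main difficulty is that field lines may graze the wall, possibly several times, and the pressure generated there could focus Alfv\'en waves into columns of critical width. We exclude this by a Morrey estimate in tubes around the field lines. A product estimate on planes transverse to the field then allows a comparison with the linear solution for all time.
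\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background and related results}
Let $\Omega\subset\R^3$ be a bounded connected open set with $C^\infty$ boundary. We study the incompressible magnetohydrodynamic (MHD) system
\begin{equation}\label{eq:mhd}
\begin{cases}
\partial_tu+u\cdot\nabla u-b\cdot\nabla b+\nabla p=\nu\Delta u+Be\cdot\nabla b+f_1,\\
\partial_tb+u\cdot\nabla b-b\cdot\nabla u+\nabla q=\eta\Delta b+Be\cdot\nabla u+f_2,\\
\diver u=\diver b=0,\qquad u|_{\pO}=b|_{\pO}=0.
\end{cases}
\end{equation}
Here $u$ is the velocity, $Be$ is a uniform applied field with $|e|=1$, and $Be+b$ is the total magnetic field. The constants $\nu,\eta>0$ are fixed, and the force $f=(f_1,f_2)$ is independent of time.

Since all components of $b$ are prescribed on the wall, the constraint $\diver b=0$ requires a multiplier $q$, which is absent in the whole space. This is the boundary value problem studied by Lassner \cite{Lassner} and by Rojas-Medar and Boldrini \cite{RMB}. It amounts to the no-slip condition for both Els\"asser fields $u\pm b$, and in that form it is used in computations with a mean field \cite{Trenchea}. The classical theory gives local strong solutions for large data and global ones for small data. For perfectly conducting walls, see \cite{DL,ST}.

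Kraichnan \cite{Kraichnan} observed that a strong applied field weakens the nonlinear interaction, because the two families of Alfv\'en waves pass through each other quickly. Bardos, Sulem and Sulem \cite{BSS} used this separation to construct global solutions of the ideal equations in the whole space. Dissipative versions were proved by He, Xu and Yu \cite{HXY} and by Cai and Lei \cite{CaiLei}. Wei and Zhang \cite{WZ} also treated a strip with slip walls parallel to the field. Recently, Jiang, Ren and Zhou \cite{JRZ} obtained global solutions in $\R^3$ for all $\nu,\eta>0$, provided that $B$ exceeds a multiple of $1+\|(u_0,b_0)\|_{H^3}^3$. In these settings the waves escape to infinity along the field. For a horizontally periodic layer with stress-free walls, Gallet and Doering \cite{GD} studied the two-dimensionalization of the flow at low magnetic Reynolds number.

It is natural to ask whether a strong field still gives global regularity in a closed container of general shape, where the waves cannot escape.

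\subsection{The applied field and the wall}
Choose coordinates $x=(y,z)\in\R^2\times\R$ with $e=e_3$, and let $n$ be the outer unit normal. Where $n_3\neq0$, the flow develops a Hartmann layer of thickness $(B|n_3|)^{-1}$. This description fails where the field is tangent to the wall \cite{Roberts}. Every smooth container has such points. In a non-convex container, a single field line can touch the wall at several of them while remaining in $\overline\Omega$.

We need only one geometric condition. For $a\in\R^2$ and $r>0$, let $T_r(a)=\{|y-a|<r\}$ be a tube around a field line. We assume that, for some $K_0$,
\begin{equation}\label{eq:G}
\int_{\pO\cap T_r(a)}|n\cdot e|\,dS\leq K_0r^2\qquad\text{for all }a\in\R^2,\ r>0.\tag{G}
\end{equation}
By the area formula, \eqref{eq:G} holds if the number of transversal crossings of the wall by a field line is bounded. The following result is proved in Appendix~\ref{app:geometry}.

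\begin{proposition}\label{prop:geometry}
There is a closed set $Z(\Omega)\subset\mathbb S^2$ of measure zero such that \eqref{eq:G} holds for every $e\notin Z(\Omega)$. If $\pO$ is real-analytic, or if $\Omega$ is convex, then \eqref{eq:G} holds for every $e$.
\end{proposition}

Set $w=(u,b)$, $\Lambda w=(\nu u,\eta b)$ and $Jw=(b,u)$. Let $H$ and $V$ be the closures, in $L^2$ and $H^1$ respectively, of the pairs of smooth solenoidal fields with compact support in $\Omega$. Let $\mathbb P$ be the orthogonal projection onto $H$, and let $A=-\mathbb P\Delta$. Note that $\partial_jV\subset H$ for each $j$. Let $Q$ be the symmetric bilinear map on $\R^6$ for which $\diver Q(w,w)$ is the nonlinear term of \eqref{eq:mhd}. The system becomes
\begin{equation}\label{eq:abstract}
\partial_tw+\cL w+\mathbb P\diver Q(w,w)=f,\qquad \cL=\Lambda A-BJ\partial_3.
\end{equation}

\subsection{Main results}
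For fixed $B$, the term $BJ\partial_3$ is of lower order, and the local theory is that of the Navier--Stokes equations \cite{Lassner,RMB,Temam}. For smoothness in time, see \cite[Section~3.4]{Henry}. We use it in the following form.

\begin{proposition}[Local existence and uniqueness]\label{prop:local}
Let $w_0\in V$ and $f\in H$. Then \eqref{eq:abstract} has a unique maximal strong solution with $w(0)=w_0$,
\[
w\in C([0,T_*);V)\cap L^2_{\rm loc}([0,T_*);H^2)\cap H^1_{\rm loc}([0,T_*);H).
\]
It belongs to $C^\infty((0,T_*);H^2)$. If $T_*<\infty$, then $\|\nabla w(t)\|_{L^2}$ is unbounded. The same statements hold for $Q=0$, with $T_*=\infty$.
\end{proposition}

Throughout the paper,
\[
\eps=B^{-1},\qquad \|v\|_\eps=\|v\|_{L^2(\Omega)}+\eps\|\nabla v\|_{L^2(\Omega)}.
\]

\begin{theorem}\label{thm:main}
Assume \eqref{eq:G}. There are constants $K_*\geq1$ and $\lambda>0$, depending only on $\Omega,e,\nu,\eta$, with the following property. Let $w_0\in V$ and $f\in H$, and suppose that
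\begin{equation}\label{eq:threshold}
B\geq K_*M^{K_*},\qquad M=1+\|\nabla w_0\|_{L^2}+\|f\|_{L^2}.
\end{equation}
\begin{enumerate}
\item[(i)] \textbf{Global existence.} The strong solution of \eqref{eq:mhd} with initial value $w_0$ exists for all $t\geq0$.
\item[(ii)] \textbf{Convergence to the steady state.} The system has exactly one steady solution $w_*\in V$. It satisfies $\|w_*\|_{L^2}\leq K_*B^{-1}\|f\|_{L^2}$, and
\begin{equation}\label{eq:decay}
\|w(t)-w_*\|_\eps\leq K_*\exp(-\lambda Bt)\,\|w_0-w_*\|_\eps\qquad\text{for }t\geq0.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
By Proposition~\ref{prop:geometry}, the theorem applies to every smooth container in almost every orientation. Analytic containers, such as eccentric shells or knotted tori, are covered in all orientations. To our knowledge, the earlier strong-field results do not cover any closed container. As in \cite{JRZ}, the threshold is polynomial and $\nu,\eta$ are arbitrary. Only the $H^1$ norm of the data enters here, but the exponent is not optimized.
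\end{remark}

\begin{remark}\label{rem:scope}
The Dirichlet condition on $b$ is essential to the proof. It implies that both pressures of the linear system are determined by the normal derivatives of $u$ and $b$ on the wall. We make no claim for insulating or perfectly conducting walls. We also leave open the exceptional directions for which a non-analytic domain violates \eqref{eq:G}. That condition is used only in Lemma~\ref{lem:flux}.
\end{remark}

\noindent\textbf{Notation.}
\begin{itemize}
\item We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $\|\cdot\|_{\partial}$ for that of $L^2(\pO)$. Functions in $H^1_0(\Omega)$ are extended by zero.
\item The energy on a transverse plane is $E[v](t,z)=\int_{\R^2}|v(t,y,z)|^2dy$. The slab of thickness $\eps$ above the height $z$ is $\Omega_z=\Omega\cap\{z<x_3<z+\eps\}$.
\item The distance from $x$ to $\pO$ is $d(x)$. Near the wall, $\bar x$ denotes the closest boundary point.
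\item The letter $K$ and the symbol $\lesssim$ refer to constants depending only on $\Omega,e,\nu,\eta$. We always assume that $B$ exceeds such a constant.
\end{itemize}

\section{Main ideas and proof of Theorem~\ref{thm:main}}
The Hartmann layers are expected to make $\|\nabla w\|$ as large as $B^{1/2}$, so the usual $H^1$ estimate cannot be closed uniformly in $B$. The first subsection describes the estimates that replace it. The second derives the theorem from them.

\subsection{Proof strategy and key estimates}
Lemma~\ref{lem:steady} provides a small steady solution $w_*$. The difference $W=w-w_*$ satisfies
\begin{equation}\label{eq:W}
\partial_tW+\cL W=-\mathbb P\diver Q(W,W+2w_*).
\end{equation}
It will be compared with the solution of
\begin{equation}\label{eq:L}
\partial_tL+\cL L=0,\qquad L(0)=W(0).
\end{equation}

\noindent\textbf{$\bullet$ Energy flux through transverse planes.}
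For a time interval $I$, define
\begin{align*}
\|v\|_{Y(I)}^2&=\sup_I\|v\|_\eps^2+\int_I\bigl(\|\nabla v\|^2+\eps^2\|v\|_{H^2}^2\bigr)dt+B\sup_z\int_IE[v](t,z)\,dt,\\
\cN_I(G)&=\|G\|_{L^2(I\times\Omega)}+\eps\|\nabla G\|_{L^2(I\times\Omega)}.
\end{align*}
Proposition~\ref{prop:linear} bounds the $Y$ norm of linear solutions uniformly in $B$. The last term in this norm comes from the balance of the cross helicity $u\cdot b$ with a monotone weight in $z$. Related flux estimates in the whole space appear in \cite{HXY,CaiLei,JRZ}. Here one must also control the harmonic pressure generated by the wall. Since $\Omega$ is bounded,
\begin{equation}\label{eq:L2L2}
\|v\|_{L^2(I\times\Omega)}\lesssim\eps^{1/2}\|v\|_{Y(I)}.
\end{equation}

\noindent\textbf{$\bullet$ A critical product estimate.}
Fix $r_0=\eps^{1/12}$ and set
\begin{align*}
\alpha_I(g)&=\sup_{t\in I,\,z,\,a}\int_{|y-a|<r_0}|g(t,y,z)|^2dy,\\
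\beta_I(g)&=\eps\int_\R\sup_{t\in I}\bigl(E[\nabla g]+r_0^{-2}E[g]\bigr)dz+\eps^3\sup_I\|g\|_{H^2}^2,\\
\mu_I(g)&=\alpha_I(g)^{1/4}\beta_I(g)^{1/4}+\alpha_I(g)^{1/10}\beta_I(g)^{2/5}.
\end{align*}
Lemma~\ref{lem:product} shows that $\cN_I(Q(v,g))\lesssim\mu_I(g)\|v\|_{Y(I)}$. Its proof applies two-dimensional inequalities plane by plane, as in the theory of anisotropic viscosity \cite{CDGG}. Following the idea of Kiselev and Ladyzhenskaya \cite{KL}, we differentiate the equation only in time. This preserves the boundary conditions in any container, and it bounds $\alpha$ and $\beta$. The resulting bounds are uniform in $B$, but they are not small.

\noindent\textbf{$\bullet$ No concentration on field lines.}
The obstruction to smallness is a column of radius $B^{-1/2}$ with energy of order one. Its viscous, nonlinear and Alfv\'en times are all comparable to $B^{-1}$. Proposition~\ref{prop:tube} shows that the linear flow creates no such column.

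Up to small errors, energy can enter a tube only through the work of the pressure. We express this work as a boundary integral and estimate it with a test function supported in the Hartmann layer, in the spirit of Kato's corrector \cite{Kato}. Under \eqref{eq:G}, the work at radius $r$ is governed by the dissipation at radii comparable to $r$. A variant of the hole-filling argument \cite{Widman} then gives a power of $r$.

\noindent\textbf{$\bullet$ Comparison with the linear solution.}
Consequently, $\mu(L)$ is bounded by $KM$ times a positive power of $\eps$. A continuity argument for $W-L$ and $\eps\partial_tW$ gives the following result, proved in Section~\ref{sec:comparison}.

\begin{proposition}\label{prop:comparison}
Assume \eqref{eq:G} and \eqref{eq:threshold}, with $K_*$ sufficiently large. Then $T_*=\infty$, and there is $t_0\in(0,\eps^2)$ such that
\begin{equation}\label{eq:comparison}
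\sup_{0\leq t\leq t_0}\|W(t)\|_\eps\lesssim\|W(0)\|_\eps,\qquad
\|W\|_{Y([t,\infty))}\lesssim\|W(t)\|_\eps\quad\text{for all }t\geq t_0.
\end{equation}
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
\textbf{(i) Global existence.} This is contained in Proposition~\ref{prop:comparison}.

\noindent\textbf{(ii) Convergence to the steady state.}
For $t\geq t_0$, put $\mathcal I(t)=\int_t^\infty\|W\|_\eps^2\,dt'$. By \eqref{eq:L2L2} and \eqref{eq:comparison},
\[
B\,\mathcal I(t)\lesssim\|W(t)\|_\eps^2=-\mathcal I'(t).
\]
Hence $B\,\mathcal I(t)\lesssim\exp(-2\lambda B(t-t_0))\|W(0)\|_\eps^2$ for some $\lambda>0$. Moreover, \eqref{eq:comparison} gives $\|W(t+\eps)\|_\eps\lesssim\|W(t')\|_\eps$ for $t\leq t'\leq t+\eps$. Averaging in $t'$, we obtain $\|W(t+\eps)\|_\eps^2\lesssim B\,\mathcal I(t)$. On $[0,t_0+\eps]$, we have $\|W\|_\eps\lesssim\|W(0)\|_\eps$ and $Bt\leq2$. This proves \eqref{eq:decay}.

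The bound for $w_*$ is given in Lemma~\ref{lem:steady}. Let $\widetilde w\in V$ be any steady solution. The energy identity gives $\|\nabla\widetilde w\|\lesssim\|f\|$, and the usual Stokes bootstrap gives $\widetilde w\in H^2$. After increasing $K_*$, we may therefore apply \eqref{eq:decay} to the constant strong solution $\widetilde w$. It follows that $\widetilde w=w_*$.
\end{proof}

\section{Elliptic and product estimates}
We use the following classical facts about smooth bounded domains.

\begin{enumerate}
\item[(E1)] If $v\in H^1_0$ solves $-\Delta v+\nabla\pi=F$ and $\diver v=g$, then $\|v\|_{H^2}\lesssim\|F\|+\|g\|_{H^1}$ \cite[Chapter~I]{Temam}. In particular, $\|v\|_{H^2}\lesssim\|Av\|$ on $V\cap H^2$.
\item[(E2)] For $g\in L^2(\Omega)$, let $\varphi_g$ be the solution with zero mean of
\[
-\Delta\varphi_g=g-|\Omega|^{-1}\textstyle\int_\Omega g,\qquad \partial_n\varphi_g=0.
\]
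Then $\|\varphi_g\|_{H^2}\lesssim\|g\|$ and $\varphi_g(x)=\int N(x,x')g(x')dx'$. The Neumann function $N$ is symmetric and satisfies
\[
|\nabla_xN|\lesssim|x-x'|^{-2},\qquad|\nabla_x\nabla_{x'}N|\lesssim|x-x'|^{-3}.
\]
These bounds follow from $|N|\lesssim|x-x'|^{-1}$ \cite{CK} and rescaled Schauder estimates.
\item[(E3)] If $\varphi$ is smooth and $\Delta\varphi$ is constant, then $\|\nabla\varphi\|_\partial\lesssim\|\partial_n\varphi\|_\partial$. Indeed, the Neumann-to-Dirichlet map has order $-1$ \cite[Chapter~7]{Taylor}.
\item[(E4)] Let $\mathfrak m$ be a measure on $\Omega$ that gives mass at most $\rho^2$ to each ball of radius $\rho$. Then $\int|\pi|^2d\mathfrak m\lesssim\|\pi\|_\partial^2$ for every harmonic $\pi\in C(\overline\Omega)$. This is the Carleson embedding theorem \cite{Hormander}.
\end{enumerate}
We also use the trace inequalities
\begin{equation}\label{eq:trace}
\|\nabla v\|_\partial^2\lesssim\|\nabla v\|\,\|v\|_{H^2},\qquad\|g\|_{L^2(\{d<\ell\})}^2\lesssim\ell\|g\|_{H^1}^2,
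\end{equation}
and the following consequence of the Sobolev and Agmon inequalities:
\begin{equation}\label{eq:agmon}
\|\diver Q(v,g)\|\lesssim\|\nabla g\|\,\|\nabla v\|^{1/2}\|v\|_{H^2}^{1/2}\qquad(g\in V,\ v\in V\cap H^2).
\end{equation}

For a tangential field $\sigma\in L^2(\pO)$, define
\[
\Pi\sigma(x)=\int_{\pO}\sigma(x')\cdot\nabla_{x'}N(x',x)\,dS(x').
\]
Equivalently,
\begin{equation}\label{eq:duality}
\int_\Omega g\,\Pi\sigma\,dx=\int_{\pO}\sigma\cdot\nabla\varphi_g\,dS\qquad\text{for all }g\in L^2(\Omega).
\end{equation}
The next lemma identifies this function with the Stokes pressure, in the terminology of Liu, Liu and Pego \cite{LLP}. The operator $\Pi$ acts on pairs componentwise, and all pressures have zero mean.

\begin{lemma}\label{lem:pressure}
\begin{enumerate}
\item[(i)] If $v\in V\cap H^2$, then $\partial_nv$ is tangential and $(I-\mathbb P)\Delta v=\nabla\Pi(\partial_nv)$.
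\item[(ii)] For every tangential $\sigma\in L^2(\pO)$, every $z\in\R$ and every $\ell>0$,
\[
\|\Pi\sigma\|^2+B\int_{\Omega_z}|\Pi\sigma|^2dx+\frac1\ell\int_{\{d<\ell\}}|\Pi\sigma|^2dx\lesssim\|\sigma\|_\partial^2.
\]
\item[(iii)] If $G\in H^1_0$ and $\nabla\pi_1=(I-\mathbb P)\diver G$, then $\|\pi_1\|\lesssim\|G\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to consider one component.

(i) On the wall, $\nabla v=\partial_nv\otimes n$, so $n\cdot\partial_nv=\diver v=0$. Let $\nabla\pi=(I-\mathbb P)\Delta v$. Then
\[
\int g\pi=\int\nabla\pi\cdot\nabla\varphi_g=\int\Delta v\cdot\nabla\varphi_g
=\int_{\pO}\partial_nv\cdot\nabla\varphi_g-\sum_j\int\partial_jv\cdot\nabla\partial_j\varphi_g.
\]
The last sum vanishes because $\partial_jv\in H$. Now use \eqref{eq:duality}.

(ii) By density and Fatou's lemma, we may assume that $\sigma$ is smooth. By \eqref{eq:duality}, $\pi=\Pi\sigma$ is the harmonic function with zero mean and $\partial_n\pi=-\diver_{\pO}\sigma$. Choose $\varphi$ with $\Delta\varphi$ constant and $\partial_n\varphi=\pi$. By (E3),
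\[
\|\pi\|_\partial^2=\int\nabla\pi\cdot\nabla\varphi=\int_{\pO}\sigma\cdot\nabla\varphi\lesssim\|\sigma\|_\partial\|\pi\|_\partial.
\]
Up to fixed factors, each of the three measures in (ii) satisfies the hypothesis of (E4).

(iii) We have $\int g\pi_1=\int\diver G\cdot\nabla\varphi_g=-\int G:\nabla^2\varphi_g$, and (E2) applies.
\end{proof}

In the next two lemmas, $g$ is a smooth function of time with values in $V\cap H^2$.

\begin{lemma}[Product estimate]\label{lem:product}
For every $V$-valued $v$ with finite $Y(I)$ norm,
\[
\cN_I(Q(v,g))\lesssim\mu_I(g)\|v\|_{Y(I)}.
\]
\end{lemma}
\begin{proof}
Write $\alpha=\alpha_I(g)$, $\beta=\beta_I(g)$ and $U=E[\nabla g]+r_0^{-2}E[g]$. On each transverse plane,
\begin{equation}\label{eq:lady}
\int_{\R^2}|v|^4dy\lesssim E[v]E[\nabla v],\qquad\int_{\R^2}|g|^4dy\lesssim\alpha U.
\end{equation}
The first bound is Ladyzhenskaya's inequality. The second is its localized form \cite{Struwe}, obtained by summing over squares of side $r_0$. Therefore
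\begin{align*}
\int_I\!\int_\Omega|v|^2|g|^2
&\lesssim\alpha^{1/2}\|\nabla v\|_{L^2(I\times\Omega)}\Bigl(\int_\R\int_IE[v]\,U\,dt\,dz\Bigr)^{1/2}\\
&\leq\alpha^{1/2}\|v\|_{Y(I)}\Bigl(\sup_z\int_IE[v]\,dt\Bigr)^{1/2}\Bigl(\int_\R\sup_IU\,dz\Bigr)^{1/2}
\leq(\alpha\beta)^{1/2}\|v\|_{Y(I)}^2.
\end{align*}
Next, \eqref{eq:lady} gives $\eps\|g(t)\|_{L^4}^4\lesssim\alpha\beta$. By the Gagliardo--Nirenberg inequalities,
\[
\eps\bigl(\|g\|_{L^\infty}+\|\nabla g\|_{L^3}\bigr)\lesssim\bigl(\eps\|g\|_{L^4}^4\bigr)^{1/10}\bigl(\eps^3\|g\|_{H^2}^2\bigr)^{3/10}\lesssim\alpha^{1/10}\beta^{2/5}.
\]
Since $\|\nabla Q(v,g)\|\lesssim(\|g\|_{L^\infty}+\|\nabla g\|_{L^3})\|\nabla v\|$, the proof is complete.
\end{proof}

\begin{lemma}\label{lem:time}
Let $I=[t_0,T)$ and $X=\|g\|_{Y(I)}\|\eps\partial_tg\|_{Y(I)}$. Then
\[
\alpha_I(g)\lesssim\|g(t_0)\|\,\|\nabla g(t_0)\|+X,\qquad
\beta_I(g)\lesssim\|\nabla g(t_0)\|^2+\eps^2\|g(t_0)\|_{H^2}^2+X.
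\]
\end{lemma}
\begin{proof}
For a function $\xi$ with values in a Hilbert space,
\[
\sup_I|\xi|^2\leq|\xi(t_0)|^2+2B\|\xi\|_{L^2(I)}\|\eps\partial_t\xi\|_{L^2(I)}.
\]
Apply this to $g(\cdot,\cdot,z)$ and use $\sup_zE[g]\leq2\|g\|\|\partial_3g\|$ at time $t_0$. This bounds $\alpha_I(g)$. For $\beta_I(g)$, apply it to $\nabla g(\cdot,\cdot,z)$ and $g(\cdot,\cdot,z)$, integrate in $z$, and use \eqref{eq:L2L2} and $\eps r_0^{-2}\leq1$. Finally, apply it to $g$ in $H^2$.
\end{proof}

\section{A priori estimates for the linear system}
Consider a $V$-valued strong solution of
\[
\partial_tv-\Lambda\Delta v-BJ\partial_3v+\nabla\pi=F.
\]
Let $\theta(x)$ be Lipschitz, and let $\Gamma$ be either the identity or $J$. Both $\Gamma$ and $J\Gamma$ are symmetric. Testing with $\theta\Gamma v$ gives
\begin{equation}\label{eq:identity}
\begin{aligned}
\frac12\frac d{dt}\int\theta\,\Gamma v\cdot v&+\int\Lambda\nabla v:\nabla(\theta\Gamma v)+\frac B2\int\partial_3\theta\;J\Gamma v\cdot v\\
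&=\int\pi\cdot(\Gamma v\cdot\nabla\theta)+\int F\cdot\theta\Gamma v.
\end{aligned}
\end{equation}
Here $(p,q)\cdot((u,b)\cdot\nabla\theta)$ means $p\,u\cdot\nabla\theta+q\,b\cdot\nabla\theta$.

Let $\psi_z(x_3)$ equal $0$ for $x_3\leq z$, equal $1$ for $x_3\geq z+\eps$, and be affine in between. To pass from slabs to planes, we use
\begin{equation}\label{eq:slab}
B|v(y,z)|^2\leq2\int_z^{z+\eps}\bigl(B^2|v|^2+|\partial_3v|^2\bigr)(y,z')\,dz'.
\end{equation}

\begin{proposition}\label{prop:linear}
Let $I=[t_1,T)$ and $G\in L^2(I;H^1_0)$. Every strong solution of $\partial_tv+\cL v=\mathbb P\diver G$ on $I$ satisfies
\[
\|v\|_{Y(I)}\lesssim\|v(t_1)\|_\eps+\cN_I(G).
\]
\end{proposition}
\begin{proof}
Denote the right-hand side by $X$, and let $c=\min\{\nu,\eta\}$. Testing with $v$ and with $Av$ gives
\begin{align*}
\frac d{dt}\|v\|^2+c\|\nabla v\|^2&\lesssim\|G\|^2,\\
\frac d{dt}\|\nabla v\|^2+c\|Av\|^2&\lesssim B^2\|\nabla v\|^2+\|\nabla G\|^2.
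\end{align*}
Integrate the first inequality, and then the second multiplied by $\eps^2$. This bounds all terms of $\|v\|_{Y(I)}^2$ except the last by $KX^2$. By \eqref{eq:trace}, we also have $\int_I\|\partial_nv\|_\partial^2\,dt\lesssim BX^2$.

Since $\partial_tv$ and $\partial_3v$ belong to $H$, the pressure is $\pi=\Lambda\Pi(\partial_nv)+\pi_1$, with $\pi_1$ as in Lemma~\ref{lem:pressure}. That lemma gives $\int_I\int_{\Omega_z}|\pi|^2\lesssim X^2$. Now take $\theta=\psi_z$ and $\Gamma=J$ in \eqref{eq:identity}, and integrate the force by parts. We obtain
\[
B^2\int_I\!\int_{\Omega_z}|v|^2\lesssim X^2+B\int_I\!\int_{\Omega_z}|v|\bigl(|\nabla v|+|G|+|\pi|\bigr).
\]
By Young's inequality, the left-hand side is at most $KX^2$. Finally, apply \eqref{eq:slab}.
\end{proof}

\begin{lemma}[Steady state]\label{lem:steady}
If $B\geq KM^2$ with $K$ large, then \eqref{eq:abstract} has a steady solution $w_*\in V\cap H^2$ such that
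\[
B\|w_*\|+B^{1/2}\|\nabla w_*\|+B^{-1/2}\|w_*\|_{H^2}\lesssim\|f\|.
\]
\end{lemma}
\begin{proof}
For $g\in H$, the Lax--Milgram theorem and (E1) give a unique solution $v\in V\cap H^2$ of $\cL v=g$. It satisfies
\[
\|\nabla v\|^2\lesssim\|g\|\|v\|,\qquad\|v\|_{H^2}\lesssim B\|\nabla v\|+\|g\|.
\]
By Lemma~\ref{lem:pressure} and \eqref{eq:trace}, its pressure satisfies $\|\pi\|^2\lesssim B\|\nabla v\|^2+\eps\|g\|^2$. Taking $\theta=x_3$ and $\Gamma=J$ in \eqref{eq:identity}, we find
\[
B\|v\|^2\lesssim\|\nabla v\|^2+\eps\|\pi\|^2+\|g\|\|v\|\lesssim\|g\|\|v\|+\eps^2\|g\|^2.
\]
Thus $B\|v\|+B^{1/2}\|\nabla v\|+B^{-1/2}\|v\|_{H^2}\lesssim\|g\|$. By \eqref{eq:agmon},
\[
\|\diver Q(\cL^{-1}g,\cL^{-1}g')\|\lesssim\eps^{1/2}\|g\|\|g'\|.
\]
Hence $g\mapsto f-\mathbb P\diver Q(\cL^{-1}g,\cL^{-1}g)$ is a contraction of the closed ball of radius $2\|f\|$ in $H$. Its fixed point gives $w_*=\cL^{-1}g$.
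\end{proof}

\section{Estimates in tubes around the field lines}
In this section, $L\in C^\infty([0,\infty);V\cap H^2)$ is any solution of $\partial_tL+\cL L=0$, and $M$ is any number such that
\begin{equation}\label{eq:Lhyp}
\|\nabla L(0)\|+\|L\|_{Y([0,\infty))}+\|\eps\partial_tL\|_{Y([0,\infty))}\leq M.
\end{equation}
Put $\sigma=\partial_nL$, so that the pressure is $\pi=\Lambda\Pi\sigma$. By \eqref{eq:L2L2}, \eqref{eq:trace} and Lemma~\ref{lem:pressure},
\begin{equation}\label{eq:global}
\int_0^\infty\|L\|^2dt\lesssim\eps M^2,\qquad
\int_0^\infty\bigl(\|\partial_tL\|^2+\|\sigma\|_\partial^2+\|\pi\|^2\bigr)dt\lesssim BM^2.
\end{equation}
Fix $a\in\R^2$, write $T_r=T_r(a)$, and define
\[
D(r)=\int_0^\infty\!\!\int_{T_r}|\nabla L|^2dx\,dt,\qquad
S(r)=B\sup_z\int_0^\infty\!\!\int_{|y-a|<r}|L(t,y,z)|^2dy\,dt.
\]
Both functions are nondecreasing and bounded by $M^2$. All constants below are independent of $a$.

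\begin{proposition}\label{prop:tube}
Assume \eqref{eq:G} and \eqref{eq:Lhyp}. There is $s\in(0,\frac12]$, depending only on $\Omega,e,\nu,\eta$, such that
\[
D(r)+S(r)\lesssim M^2r^s\qquad\text{for all }r\geq r_0.
\]
\end{proposition}

Let $\chi_r(y)$ be a smooth cutoff with values in $[0,1]$, equal to one on $T_r$ and supported in $T_{2r}$. We require $|\nabla^j\chi_r|\lesssim r^{-j}$ for $j=1,2$.

\subsection{The work of the pressure}
Set $\delta=\eps^{1/3}$ and $\rho_j=2^j\delta$. Divide the wall into the sets
\[
P_0=\pO\cap T_{\rho_0},\qquad P_j=\pO\cap(T_{\rho_j}\setminus T_{\rho_{j-1}})\quad(j\geq1).
\]
The dissipation next to these sets is measured by
\[
\omega(t,\bar x)^2=\int_0^{\eps^{2/3}}|\nabla L(t,\bar x-\tau n)|^2d\tau,\qquad
c_j^2=\int_0^\infty\!\!\int_{P_j}\omega^2\,dS\,dt.
\]
Since $\eps^{2/3}\leq\rho_0$,
\begin{equation}\label{eq:cj}
\sum_{j\leq l}c_j^2\lesssim D(2\rho_l)\qquad\text{for all }l\geq0.
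\end{equation}
Finally, put $F_i=\sum_{j\geq0}2^{-|i-j|}c_j$.

\begin{lemma}\label{lem:flux}
Let $r=\rho_i\in[r_0,1]$. Let $\psi(x_3)$ be a nondecreasing Lipschitz function with values in $[0,1]$, and let $\Gamma$ be the identity or $J$. Then
\[
\int_0^\infty\Bigl|\int_\Omega\pi\cdot(\psi\,\Gamma L\cdot\nabla\chi_r)\,dx\Bigr|dt\lesssim S(2r)^{1/2}F_i+M^2r,
\]
with a constant independent of $\psi$.
\end{lemma}
\begin{proof}
Write $L=(u,b)$ and $\pi=(p,q)$. The two pressures are treated in the same way, so we consider $p$. Let $v$ be either $u$ or $b$, and set
\[
g=\psi\,v\cdot\nabla\chi_r,\qquad\varphi=\varphi_g.
\]
By \eqref{eq:duality}, (E2) and \eqref{eq:global},
\begin{equation}\label{eq:phi}
\int_\Omega pg\,dx=\nu\int_{\pO}\partial_nu\cdot\nabla\varphi\,dS,\qquad
\|\varphi\|_{L^2(0,\infty;H^2)}\lesssim\eps^{1/2}M/r.
\end{equation}

\noindent\textbf{Step 1. A test function in the Hartmann layer.}
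Let $m=|n_3|+\delta$ on $\pO$, and extend it to be constant along the normals. This function is Lipschitz, uniformly in $\eps$. Near the wall, define
\[
\zeta=(1-Bmd)_+,\qquad\Phi=\zeta\nabla\varphi,
\]
and extend these functions by zero to the rest of $\Omega$. They vanish outside $\Sigma=\{Bmd<1\}\subset\{d<\eps^{2/3}\}$. The trace of $\Phi$ is the tangential field $\nabla\varphi$. Testing the equation for $u$ with $\Phi$ therefore gives
\begin{equation}\label{eq:tested}
\nu\int_{\pO}\partial_nu\cdot\nabla\varphi\,dS
=\int_\Sigma\bigl(\partial_tu\cdot\Phi+\nu\nabla u:\nabla\Phi+Bb\cdot\partial_3\Phi-p\diver\Phi\bigr)dx.
\end{equation}
On $\Sigma$ we have $\nabla\zeta=-Bm\nabla d-Bd\nabla m$. Moreover, $|\partial_3d|\leq m$, $Bm\leq1/d$, and $Bd\leq\delta^{-1}=B\delta^2\leq Bm^2$. Consequently,
\begin{equation}\label{eq:zeta}
|\nabla\zeta|\lesssim Bm,\qquad d\,|\partial_3\zeta|\lesssim m,\qquad
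|\nabla\zeta\cdot\nabla\varphi|\lesssim\frac{|\nabla d\cdot\nabla\varphi|}d+\frac{|\nabla\varphi|}\delta.
\end{equation}
By \eqref{eq:trace}, Lemma~\ref{lem:pressure} and the boundary condition,
\[
\|\nabla\varphi\|_{L^2(\Sigma)}\lesssim\eps^{1/3}\|\varphi\|_{H^2},\qquad
\|p\|_{L^2(\Sigma)}\lesssim\eps^{1/3}\|\sigma\|_\partial,\qquad
\|L\|_{L^2(\Sigma)}\lesssim\eps^{2/3}\|\nabla L\|.
\]
Since $\nabla d\cdot\nabla\varphi$ vanishes on the wall, Hardy's inequality and \eqref{eq:zeta} give $\|\diver\Phi\|\lesssim\|\varphi\|_{H^2}$. Set $h=|\nabla L|+|L|/d$. Inserting these bounds into \eqref{eq:tested}, we obtain
\begin{equation}\label{eq:step1}
\Bigl|\int_\Omega pg\,dx\Bigr|\lesssim B\int_\Sigma mh|\nabla\varphi|\,dx+\mathcal R(t),
\end{equation}
where
\[
\mathcal R=\|\varphi\|_{H^2}\bigl(\eps^{-1/3}\|\nabla L\|+\eps^{1/3}\|\partial_tL\|+\eps^{1/3}\|\sigma\|_\partial\bigr).
\]
By \eqref{eq:global}, \eqref{eq:phi} and $r\geq\eps^{1/12}$,
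\[
\int_0^\infty\mathcal R\,dt\lesssim\eps^{1/6}M^2/r\leq M^2r.
\]
In \eqref{eq:step1} we may replace $\nabla\varphi(x)$ by $\nabla\varphi(\bar x)$. Indeed, by Hardy's inequality the error is at most
\[
\int_\Sigma h\,\frac{|\nabla\varphi(x)-\nabla\varphi(\bar x)|}{d}\,dx\lesssim\|\nabla L\|\|\varphi\|_{H^2}\leq\mathcal R.
\]
Along each normal, the same inequality gives $\int_0^{\eps/m}h\,d\tau\lesssim(\eps/m)^{1/2}\omega$. The main term is therefore bounded by $KB^{1/2}\int_{\pO}m^{1/2}\omega|\nabla\varphi|\,dS$. Put
\[
\Psi(x)^2=B\int_0^\infty|\nabla\varphi(t,x)|^2dt\qquad(x\in\pO).
\]
The Cauchy--Schwarz inequality on each $(0,\infty)\times P_j$ yields
\begin{equation}\label{eq:afterstep1}
\int_0^\infty\Bigl|\int_\Omega pg\,dx\Bigr|dt\lesssim\sum_jc_j\Bigl(\int_{P_j}m\Psi^2dS\Bigr)^{1/2}+M^2r.
\end{equation}

\noindent\textbf{Step 2. Estimates for the Neumann potential.}
Write $S=S(2r)$. By \eqref{eq:afterstep1}, it remains to prove
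\begin{equation}\label{eq:Psi}
\int_{P_j}m\Psi^2dS\lesssim4^{-|i-j|}S.
\end{equation}
A covering by balls of radius $\rho$ shows that $\pO\cap T_\rho$ has area at most $K\rho$. Together with \eqref{eq:G}, this gives
\begin{equation}\label{eq:Gm}
\int_{\pO\cap T_\rho}m\,dS\lesssim\rho^2\qquad\text{for }\rho\geq\delta.
\end{equation}
Let $U(x)^2=\mathbf 1_{T_{2r}}(x)\,B\int_0^\infty|L(t,x)|^2dt$. For every $z$,
\begin{equation}\label{eq:U}
\int_{\R^2}U(y,z)^2dy\leq S,\qquad\int_{\R^2}U(y,z)\,dy\lesssim rS^{1/2}.
\end{equation}
By (E2) and Minkowski's inequality,
\begin{equation}\label{eq:near}
\Psi(x)\lesssim\frac1r\int_{T_{2r}\setminus T_r}\frac{U(x')}{|x-x'|^2}\,dx'.
\end{equation}

\noindent\underline{\textbf{Case 1: $j\leq i-1$.}}
Here $P_j\subset T_{r/2}$. By \eqref{eq:U} and \eqref{eq:near},
\[
\Psi\lesssim S^{1/2}\int_\R\frac{dz}{r^2+z^2}\lesssim\frac{S^{1/2}}r\qquad\text{on }P_j.
\]
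Now \eqref{eq:Gm} gives \eqref{eq:Psi}.

\noindent\underline{\textbf{Case 2: $j\geq i+3$.}}
Since $v$ is solenoidal, $g=\diver(\psi\chi_rv)-\psi'\chi_rv_3$. We integrate the first term by parts in the formula for $\varphi$. Using (E2), \eqref{eq:U} and $\int\psi'\leq1$, we obtain
\[
\Psi(x)\lesssim\int U(x')\Bigl(\frac1{|x-x'|^3}+\frac{\psi'(x_3')}{|x-x'|^2}\Bigr)dx'\lesssim\frac{rS^{1/2}}{\rho_j^2}\qquad\text{on }P_j.
\]
Again \eqref{eq:Gm} gives \eqref{eq:Psi}.

\noindent\underline{\textbf{Case 3: $i\leq j\leq i+2$.}}
Here $P_j\subset T_{4r}$. The part of \eqref{eq:near} with $|x_3-x_3'|>r$ is at most $KS^{1/2}/r$ and is treated as in Case~1. Denote the remaining part by $\Psi_0$. It involves only points with $|x-x'|\leq7r$, and the integral of $|x-x'|^{-5/2}$ over this ball is at most $Kr^{1/2}$. Hence
\[
\Psi_0(x)^2\lesssim r^{-3/2}\int_{|x_3-x_3'|\leq r}\frac{U(x')^2}{|x-x'|^{3/2}}\,dx'.
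\]
For $l\in\mathbb Z$, let $C_l=\pO\cap T_{4r}\cap\{lr\leq x_3<(l+1)r\}$. Since $\int_{C_l}|x-x'|^{-3/2}dS(x)\lesssim r^{1/2}$, \eqref{eq:U} implies
\[
\int_{C_l}\Psi_0^2\,dS\lesssim S.
\]
At most $K/r$ of the sets $C_l$ are nonempty. Choose a point $x_l$ in each of them. Since $m$ is Lipschitz,
\[
\sup_{C_l}m\lesssim r+r^{-2}\int_{\pO\cap\{|x-x_l|<r\}}m\,dS.
\]
These balls lie in $T_{5r}$ and have bounded overlap. Thus $\sum_l\sup_{C_l}m\lesssim1$ by \eqref{eq:Gm}, and $\int_{\pO\cap T_{4r}}m\Psi_0^2\,dS\lesssim S$. This proves \eqref{eq:Psi}.
\end{proof}

\subsection{Localized energy and flux estimates}
\begin{lemma}\label{lem:local}
For $r=\rho_i\in[r_0,1]$,
\begin{align}
D(r)&\lesssim M^2r+S(2r)^{1/2}F_i,\label{eq:Dloc}\\
S(r)&\lesssim M^2r+S(2r)^{1/2}F_i+\Bigl(\sum_{l\geq2}2^{-l}D(2^{l+1}r)^{1/2}\Bigr)^2.\label{eq:Sloc}
\end{align}
\end{lemma}
\begin{proof}
\textbf{Step 1. Dissipation.}
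By H\"older's inequality, the embedding $H^1_0\subset L^6$, and \eqref{eq:global},
\begin{equation}\label{eq:errors}
\int_{T_{2r}}|L(0)|^2dx+\frac1r\int_0^\infty\!\!\int_\Omega|L||\nabla L|\lesssim\bigl(r^{4/3}+\eps^{1/2}/r\bigr)M^2\lesssim M^2r.
\end{equation}
Take $\theta=\chi_r$ and $\Gamma$ equal to the identity in \eqref{eq:identity}. The term containing $B$ vanishes. Then \eqref{eq:errors} and Lemma~\ref{lem:flux}, with $\psi=1$, give \eqref{eq:Dloc}.

\noindent\textbf{Step 2. Wall stress.}
We claim that
\begin{equation}\label{eq:stress}
\eps\int_0^\infty\!\!\int_{\pO\cap T_\rho}|\sigma|^2dS\,dt\lesssim D(2\rho)+M^2\rho\qquad\text{for }\rho\geq r_0.
\end{equation}
For $\rho\geq1$, this follows from \eqref{eq:global}. For $\rho\leq1$ and $\chi=\chi_\rho$, we have $\diver(\chi L)=L\cdot\nabla\chi$ and
\[
-\Lambda\Delta(\chi L)+\nabla(\chi\pi)=\chi(BJ\partial_3L-\partial_tL)-\Lambda(2\nabla\chi\cdot\nabla L+L\Delta\chi)+\pi\nabla\chi.
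\]
By (E1) and \eqref{eq:global},
\[
\eps\|\chi L\|_{L^2(0,\infty;H^2)}+\|\nabla(\chi L)\|_{L^2(0,\infty;L^2)}\lesssim D(2\rho)^{1/2}+\eps^{1/2}\rho^{-2}M.
\]
Since $\eps\leq\rho^5$, the claim follows from \eqref{eq:trace} applied to $\chi L$.

\noindent\textbf{Step 3. Pressure in a slab.}
Write $\sigma=\sum_{l\geq2}\sigma_l$, where $\sigma_2=\mathbf 1_{T_{4r}}\sigma$ and, for $l\geq3$, $\sigma_l$ is the restriction of $\sigma$ to $T_{2^lr}\setminus T_{2^{l-1}r}$. For $l\geq3$, (E2) and the Cauchy--Schwarz inequality give $|\Pi\sigma_l|\lesssim(2^lr)^{-1}\|\sigma_l\|_\partial$ in $T_{2r}$. The set $\Omega_z\cap T_{2r}$ has volume at most $K\eps r^2$. Using Lemma~\ref{lem:pressure} for $l=2$, we find in all cases
\[
\|\Pi\sigma_l\|_{L^2(\Omega_z\cap T_{2r})}\lesssim2^{-l}\eps^{1/2}\|\sigma_l\|_\partial.
\]
By \eqref{eq:stress},
\begin{equation}\label{eq:pslab}
\int_0^\infty\!\!\int_{\Omega_z\cap T_{2r}}|\pi|^2\lesssim M^2r+\Bigl(\sum_{l\geq2}2^{-l}D(2^{l+1}r)^{1/2}\Bigr)^2.
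\end{equation}

\noindent\textbf{Step 4. Flux through a cross-section.}
Take $\theta=\chi_r\psi_z$ and $\Gamma=J$ in \eqref{eq:identity}. Integrate up to a sequence of times tending to infinity along which $\|L\|\to0$. Such a sequence exists by \eqref{eq:global}. By \eqref{eq:errors} and Lemma~\ref{lem:flux},
\begin{align*}
B^2\int_0^\infty\!\!\int_{\Omega_z}\chi_r|L|^2\lesssim{}&M^2r+D(2r)+S(2r)^{1/2}F_i\\
&+B\int_0^\infty\!\!\int_{\Omega_z}\chi_r|L|\bigl(|\nabla L|+|\pi|\bigr).
\end{align*}
Young's inequality, \eqref{eq:pslab} and \eqref{eq:slab} now give \eqref{eq:Sloc}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:tube}}
\begin{proof}
Let $k\geq2$ be an integer to be chosen, and set $s=1/k$. Until $k$ is fixed, all constants are independent of it. The quantities
\[
D_*=\sup_{r\geq r_0}r^{-s}D(r),\qquad S_*=\sup_{r\geq r_0}r^{-s}S(r)
\]
are finite. The Cauchy--Schwarz inequality gives $F_i^2\lesssim\sum_j2^{-|i-j|}c_j^2$. If $\rho_l\geq r_0$, then \eqref{eq:cj} and $s\leq\frac12$ imply
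\begin{equation}\label{eq:sumF}
\sum_{i\leq l}F_i^2\lesssim\sum_{j\leq l}c_j^2+\sum_{j>l}2^{l-j}c_j^2\lesssim D_*\rho_l^s.
\end{equation}

For $r_0\leq r\leq\frac12$, choose $\rho_i\in[r,2r)$ and apply \eqref{eq:Sloc} and \eqref{eq:sumF} at this radius. For $r\geq\frac12$, use $S(r)\leq M^2$. We obtain $S_*\lesssim M^2+D_*+(S_*D_*)^{1/2}$, and hence
\begin{equation}\label{eq:Sstar}
S_*\lesssim M^2+D_*.
\end{equation}

Next let $r\geq r_0$. If $2^kr\geq1$, then $D(r)\leq M^2\leq2M^2r^s$. Otherwise, the interval $[r,2^kr)$ contains exactly $k$ of the radii $\rho_i$, all in $[r_0,1]$. By \eqref{eq:sumF} and $2^{ks}=2$, one of them satisfies $F_i^2\lesssim k^{-1}D_*r^s$. For this radius, $S(2\rho_i)\lesssim S_*r^s$, and \eqref{eq:Dloc} gives
\[
D(r)\leq D(\rho_i)\lesssim2^kM^2r+k^{-1/2}(S_*D_*)^{1/2}r^s.
\]
Together with \eqref{eq:Sstar}, this yields
\[
D_*\leq K2^kM^2+Kk^{-1/2}(M^2+D_*).
\]
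Fix $k$ so that $Kk^{-1/2}\leq\frac12$. Then $D_*\lesssim M^2$, and \eqref{eq:Sstar} completes the proof.
\end{proof}

\section{Comparison with the linear solution}\label{sec:comparison}
We return to the solutions $W$ and $L$ of \eqref{eq:W} and \eqref{eq:L}, with $M$ as in \eqref{eq:threshold}. Put $R=W-L$. By Lemma~\ref{lem:steady}, $\|\nabla w_*\|+\|\nabla W(0)\|\lesssim M$.

\subsection{The initial layer}
The data belong only to $V$, so we first pass to a time at which the time derivatives are controlled.

\begin{lemma}\label{lem:layer}
If $B\geq KM^2$ with $K$ large, then $T_*>\eps^2$ and $\|W(t)\|_\eps\lesssim\|W(0)\|_\eps$ on $[0,\eps^2]$. Moreover, there is $t_0\in(0,\eps^2)$ such that $\|R(t_0)\|_\eps\lesssim\eps M$ and
\[
\|\nabla g(t_0)\|+\eps\|g(t_0)\|_{H^2}+\|\eps\partial_tg(t_0)\|_\eps\lesssim M\qquad\text{for }g=W\text{ and }g=L.
\]
\end{lemma}
\begin{proof}
Set $X=\|\nabla W\|+\|\nabla w_*\|$ and $c=\min\{\nu,\eta\}$. Testing \eqref{eq:W} with $AW$ and using \eqref{eq:agmon} gives
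\[
\frac d{dt}\|\nabla W\|^2+c\|AW\|^2\lesssim(B^2+X^4)\|\nabla W\|^2.
\]
As long as $t\leq\eps^2$ and $X^2\leq B$, Gronwall's inequality yields $X\lesssim M$. For $B\geq KM^2$, a continuity argument therefore shows that $T_*>\eps^2$ and $X^2\leq B$ on $[0,\eps^2]$. Using the equation to estimate $\partial_tW$, we obtain
\begin{equation}\label{eq:layer}
\sup_{[0,\eps^2]}\|\nabla W\|^2+\int_0^{\eps^2}\bigl(\|W\|_{H^2}^2+\|\partial_tW\|^2\bigr)dt\lesssim\|\nabla W(0)\|^2.
\end{equation}
In particular, $\|W(t)-W(0)\|_\eps\lesssim\eps\|\nabla W(0)\|$ on this interval. The same estimates hold for $L$. This proves the bounds for $\|W\|_\eps$ and $\|R\|_\eps$.

The function $v=\partial_tW$ solves
\begin{equation}\label{eq:Wt}
\partial_tv+\cL v=-2\mathbb P\diver Q(v,W+w_*).
\end{equation}
Since $\|Q(v,W+w_*)\|\lesssim X\|v\|^{1/2}\|\nabla v\|^{1/2}$, we have
\[
\frac d{dt}\|v\|^2+c\|\nabla v\|^2\lesssim B^2\|v\|^2.
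\]
By \eqref{eq:layer}, $\|v\|\lesssim BM$ at some time in $(0,\eps^2/2)$. Hence
\[
\sup_{[\eps^2/2,\eps^2]}\|v\|^2+\int_{\eps^2/2}^{\eps^2}\|\nabla v\|^2dt\lesssim B^2M^2,
\]
and the same holds for $\partial_tL$. By Chebyshev's inequality, there is $t_0\in(\eps^2/2,\eps^2)$ at which $\|g\|_{H^2}\lesssim BM$ and $\|\nabla\partial_tg\|\lesssim B^2M$ for both $g=W$ and $g=L$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:comparison}}
\begin{proof}
Take $t_0$ from Lemma~\ref{lem:layer}, which gives the first estimate in \eqref{eq:comparison}.

\noindent\textbf{Step 1. Smallness of $\mu(L)$ and $\mu(w_*)$.}
In this step the time interval is $[t_0,\infty)$. Apply Proposition~\ref{prop:linear} to $L$ and $\eps\partial_tL$, and then use Lemma~\ref{lem:time}. This gives
\[
\|L\|_Y+\|\eps\partial_tL\|_Y\lesssim M,\qquad\beta(L)\lesssim M^2.
\]
Thus Proposition~\ref{prop:tube} applies to $L(t_0+\cdot)$, with $KM$ in place of $M$. For fixed $a$ and $z$, the function $t\mapsto\int_{|y-a|<r_0}|L|^2dy$ and its derivative are integrable. Integrating the derivative from infinity, we obtain
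\[
\int_{|y-a|<r_0}|L(t,y,z)|^2dy\leq2S(r_0)^{1/2}\|\eps\partial_tL\|_Y\lesssim M^2\eps^{s/24}.
\]
Hence $\alpha(L)\lesssim M^2\eps^{s/24}$. By Lemma~\ref{lem:steady}, we also have $\alpha(w_*)\lesssim\|w_*\|\|\nabla w_*\|\lesssim\eps M^2$ and $\beta(w_*)\lesssim M^2$. With $\kappa=\eps^{s/480}$, it follows that
\begin{equation}\label{eq:muL}
\mu(L)+\mu(w_*)\lesssim\kappa^2M.
\end{equation}
By increasing $K_*$ in \eqref{eq:threshold}, we can make $\kappa^{1/10}M^2$ smaller than any prescribed constant.

\noindent\textbf{Step 2. The continuity argument.}
The remainder satisfies
\[
\partial_tR+\cL R=-\mathbb P\diver\bigl[Q(L,L+2w_*)+Q(R,R+2L+2w_*)\bigr].
\]
Let $I=[t_0,T)$ with $T<T_*$, and put $\bar\mu=\mu_I(L)+\mu_I(R)+\mu_I(w_*)$. Apply Proposition~\ref{prop:linear} and Lemma~\ref{lem:product} to this equation and to \eqref{eq:Wt}. By Lemma~\ref{lem:layer} and \eqref{eq:muL},
\begin{equation}\label{eq:closed}
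\begin{aligned}
\|R\|_{Y(I)}&\leq K_1\kappa^2M^2+K_1\bar\mu\,\|R\|_{Y(I)},\\
\|\eps\partial_tW\|_{Y(I)}&\leq K_1M+K_1\bar\mu\,\|\eps\partial_tW\|_{Y(I)}.
\end{aligned}
\end{equation}
Here $K_1$ depends only on $\Omega,e,\nu,\eta$, and we choose it so that $\|\eps\partial_tW(t_0)\|_\eps\leq K_1M$. Suppose that
\begin{equation}\label{eq:bootstrap}
\|R\|_{Y(I)}\leq\kappa,\qquad\|\eps\partial_tW\|_{Y(I)}\leq4K_1M.
\end{equation}
Both norms are continuous in $T$, and the inequalities hold strictly for $T$ near $t_0$. Under \eqref{eq:bootstrap}, Lemmas~\ref{lem:time} and~\ref{lem:layer} give
\[
\alpha_I(R)\lesssim\eps M^2+\kappa M\lesssim\kappa M^2,\qquad\beta_I(R)\lesssim M^2.
\]
Therefore $\bar\mu\lesssim\kappa^{1/10}M$. For $K_*$ large, we have $K_1\bar\mu\leq\frac12$ and $4K_1\kappa M^2\leq1$. Then \eqref{eq:closed} improves both bounds in \eqref{eq:bootstrap} by a factor of two. Consequently, \eqref{eq:bootstrap} holds for all $T<T_*$.

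\noindent\textbf{Step 3. Continuation and proof of \eqref{eq:comparison}.}
We have shown that $\|W\|_{Y([t_0,T_*))}\lesssim M$. In particular, $\|\nabla w(t)\|\lesssim BM$ up to time $T_*$, and Proposition~\ref{prop:local} gives $T_*=\infty$. The bound $\bar\mu\lesssim\kappa^{1/10}M$ now holds on every subinterval of $[t_0,\infty)$. Applying Proposition~\ref{prop:linear} and Lemma~\ref{lem:product} to \eqref{eq:W}, we obtain, for $t\geq t_0$,
\[
\|W\|_{Y([t,\infty))}\lesssim\|W(t)\|_\eps+\kappa^{1/10}M\,\|W\|_{Y([t,\infty))}.
\]
The last term is finite and can be absorbed when $K_*$ is large.
\end{proof}

\appendix
\section{The geometric condition}\label{app:geometry}
\begin{proof}[Proof of Proposition~\ref{prop:geometry}]
By the area formula,
\[
\int_{\pO\cap T_r(a)}|n_3|\,dS=\int_{|y-a|<r}\#\{z:(y,z)\in\pO,\ n_3(y,z)\neq0\}\,dy.
\]
If $\Omega$ is convex, the integrand on the right is at most two.

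In general, choose a smooth function $\varrho$ on $\R^3$ with $\pO=\{\varrho=0\}$ and $\nabla\varrho\neq0$ on $\pO$. Set $\Theta_k(x,e)=(e\cdot\nabla)^k\varrho(x)$. Let $Z(\Omega)$ be the set of $e\in\mathbb S^2$ for which all $\Theta_k(\cdot,e)$, $k\geq0$, vanish at a common point. These are the directions of lines having contact of infinite order with $\pO$. The set $Z(\Omega)$ is compact.

\noindent\textbf{Step 1. Directions outside $Z(\Omega)$.}
If $e\notin Z(\Omega)$, each boundary point is the center of a ball on which some $\Theta_k(\cdot,e)$ has no zero. By Rolle's theorem, a line parallel to $e$ meets $\pO$ at most $k$ times in this ball. Finitely many such balls cover $\pO$, so \eqref{eq:G} holds.

\noindent\textbf{Step 2. Analytic boundaries.}
On a given line, the points of contact of infinite order form a closed set. If $\pO$ is analytic, this set is also open. Since $\pO$ is bounded, the set is empty. Thus $Z(\Omega)=\emptyset$.

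\noindent\textbf{Step 3. The measure of $Z(\Omega)$.}
Let $\mathcal U=\{\Theta_0=\Theta_1=0\}\subset\R^3\times\mathbb S^2$ be the unit tangent bundle of $\pO$. It is a smooth three-dimensional manifold. Let $\operatorname{pr}(x,e)=e$. Every direction in $Z(\Omega)$ is the image of a point $(x,e)\in\mathcal U$ at which $\Theta_2=\Theta_3=0$. The derivative of $\Theta_k$ along $\xi=(e,0)$ is $\Theta_{k+1}$. Hence $\xi$ is tangent to $\mathcal U$ at such a point, and it is annihilated by the differentials of $\Theta_2$ and $\operatorname{pr}$.

Suppose first that the differential of $\Theta_2|_{\mathcal U}$ does not vanish at $(x,e)$. The regular zeros of $\Theta_2|_{\mathcal U}$ form a smooth surface $\mathcal U'$, and $\xi$ is tangent to it. Thus $(x,e)$ is a critical point of $\operatorname{pr}|_{\mathcal U'}$.

Otherwise, put $\tau=n\times e$ and differentiate $\Theta_2$ along the tangent vector $(0,\tau)$. This gives $\nabla^2\varrho(e,\tau)=0$. Together with $\Theta_2=0$, it shows that $\nabla^2\varrho(e,\cdot)$ vanishes on the tangent plane of $\pO$. Every vector $(\dot x,\dot e)$ tangent to $\mathcal U$ then satisfies
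\[
0=\nabla^2\varrho(e,\dot x)+\nabla\varrho\cdot\dot e=\nabla\varrho\cdot\dot e.
\]
So $\dot e$ is parallel to $\tau$, and $(x,e)$ is a critical point of $\operatorname{pr}|_{\mathcal U}$.

By Sard's theorem, the critical values of both maps have measure zero.
\end{proof}

\end{document}
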